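\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[2]{\langle#1\rangle_{#2}}

\begin{document}
\title{Commutators between Musielak--Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the symbols for which a commutator, of any order, with a non-degenerate Calder\'on--Zygmund operator maps one Musielak--Orlicz space into another. Both spaces satisfy the usual doubling and maximal function hypotheses, but no relation between them is assumed. The answer is a single modular condition, built from a Legendre transform computed on each cube, and the same modular gives the essential norm. In particular, we treat Nakano spaces whose exponents cross. We also show that the Nehari theorem may fail between Hardy--Orlicz spaces.
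\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a singular integral operator acting on two function spaces $X$ and $Y$. A classical problem is to identify the functions $b$ for which the commutator $[b,T]f=bTf-T(bf)$, or its $k$-th iterate $T_b^k$, maps $X$ into $Y$. For the Hilbert transform this amounts to describing the Hankel operators between the corresponding Hardy spaces. When $X=L^p$, $Y=L^q$ and $k=1$ there are three different answers. The symbols form BMO for $p=q$ (Coifman--Rochberg--Weiss \cite{CRW76}), a H\"older space for $p<q$ (Janson \cite{Ja78}) and, up to constants, the space of pointwise multipliers for $p>q$ (Hyt\"onen \cite{Hy21}). With a Muckenhoupt weight on each side, the three cases were settled in a series of papers going from Bloom \cite{Bl85}, through \cite{HLW17,LOR19,Hy21,HOS23}, to H\"anninen--Lorist--Sinko \cite{HLS25}. For compactness see Uchiyama \cite{Uc78} and \cite{HOS23,HLTY23}.

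Outside the Lebesgue scale a pair of spaces need not be in any of these three positions. One space may be the larger at some points, or for some values of a function, and the smaller at others. The characterizations known to us avoid this situation. For Orlicz and Nakano spaces they assume that $X=Y$ \cite{KL05}, or that the two spaces are related in a way which makes the answer a Campanato space \cite{Ja78,PR17,SAN21}. Similarly, the results on Hankel operators in \cite{BS09} restrict the growth of the Orlicz functions, and the general Nehari theorem of Le\'snik \cite{Le19} requires that $X$ factorizes $Y$ or that their Boyd indices are separated. To the best of our knowledge, the problem has remained open even for two arbitrary reflexive Orlicz spaces, and for two Nakano spaces with arbitrary log-H\"older exponents.

We solve it for any two Musielak--Orlicz spaces $L^{\varphi_1}$ and $L^\varphi$ such that the defining functions and their conjugates are doubling and the maximal operator is bounded on both spaces and their duals. For non-degenerate $T$, every $k\geq1$ and every complex symbol we prove that
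\begin{equation}\label{intro}
\norm{T_b^k}_{L^{\varphi_1}\to L^\varphi}\approx\inf\Big\{\lambda>0:\int_{\R^n}\sup_{Q\ni x}\,\varphi\ominus_Q\varphi_1\Big(\frac{(\osc_Qb)^k}{\lambda}\Big)dx\leq1\Big\}.
\end{equation}
Here $\osc_Qb$ is the mean oscillation of $b$ on the cube $Q$, and $\varphi\ominus_Q\varphi_1$ is an explicit Legendre transform of the averages of $\varphi$ and $\varphi_1$ over $Q$. If ``$\leq1$'' is replaced by ``$<\infty$'', the right side becomes equivalent to the essential norm. Thus the commutator is bounded when the integral converges for some $\lambda$, and compact when it converges for all $\lambda$. The three classical answers are special cases of (\ref{intro}).

The main idea comes from Le\'snik and Tomaszewski \cite{LT18}, who showed that the pointwise multipliers from $L^{\varphi_1}$ to $L^\varphi$ form the space $L^{\varphi\ominus\varphi_1}$, where $\varphi\ominus\varphi_1$ is a generalized Young conjugate (cf. \cite{DR00,LT17}). They choose a maximizer in the Legendre transform and prove that its modular is small by adding one small piece at a time. We run this induction with the cubes of a sparse family in the role of atoms. A related argument for disjoint cubes, due to Diening, is presented in \cite[Section 5]{Ler17}. To pass between commutators and sparse families we use the sparse domination of \cite{LOR17,IR20} and the randomization of \cite{Hy21}.

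Section 2 fixes the terminology. In Section 3 we define $\varphi\ominus_Q\varphi_1$ and prove the necessary lemmas. Formula (\ref{intro}) is obtained in Section 4 and is then specialized to weighted Lebesgue and Nakano spaces. The last section deals with compactness and ends with an example in which the Nehari theorem fails.

\section{Notation and preliminaries}

Functions are complex valued and $L^\infty_c$ is the space of bounded functions with compact support. Cubes are open, with sides parallel to the axes, and partitions are understood up to null sets. The side of $Q$ is $\ell(Q)$, and $AQ$ is the concentric cube with side $A\ell(Q)$. We write $\av fQ=|Q|^{-1}\int_Qf$ and
\[
b_Q=\av bQ,\qquad\osc_Qb=\av{|b-b_Q|}Q,\qquad Mf=\sup_Q\av{|f|}Q\chi_Q.
\]
A function of the form $\sup_Q\theta_Q\chi_Q$ is lower semicontinuous and, by the Lindel\"of property, is an increasing limit of maxima over finite families of cubes. In estimating its integral or norm we may therefore consider finite families only.

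By a {\it Musielak--Orlicz function} we mean $\varphi:\R^n\times[0,\infty)\to[0,\infty)$ which is measurable in the first variable and is an $N$-function in the second. Its conjugate is $\varphi^*(x,v)=\sup_{u\geq0}(uv-\varphi(x,u))$. The space $L^\varphi$ is defined by
\[
I_\varphi(f)=\int\varphi(x,|f(x)|)\,dx,\qquad\norm f_\varphi=\inf\{\lambda>0:I_\varphi(f/\lambda)\leq1\}.
\]
Convexity gives
\begin{equation}\label{nm}
\norm f_\varphi\leq1\Rightarrow I_\varphi(f)\leq\norm f_\varphi,\qquad\norm f_\varphi\leq\max\{1,I_\varphi(f)\}.
\end{equation}

We call $\varphi$ {\it admissible} if both $\psi=\varphi$ and $\psi=\varphi^*$ satisfy $\psi(x,2u)\leq C\psi(x,u)$ for a.e. $x$ and all $u$, and $M$ is bounded on $L^\varphi$ and $L^{\varphi^*}$. By a recent theorem of Lerner \cite{Ler26} the last bound follows from the other assumptions, although we will not need this. Examples include Orlicz functions which are doubling together with their conjugates, and the functions $u^pw(x)$ with $w\in A_p$, $1<p<\infty$. The admissible weighted Nakano functions are described in \cite{GOR26}.

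Let $\varphi$ be admissible. The following facts are standard (see \cite[Chapter 2]{DHHR11}). The space $L^\varphi$ is reflexive, $L^\infty_c$ is dense in it, and the dominated convergence theorem holds for its norm. Moreover, for every measurable $f$,
\begin{equation}\label{dual}
\norm f_\varphi\leq\sup\Big\{\int|fg|:g\in L^\infty_c,\ \norm g_{\varphi^*}\leq1\Big\}\leq2\norm f_\varphi.
\end{equation}
Since $M$ is bounded, $\chi_Q\in L^\varphi$ for every cube. Hence
\[
\varphi_Q(u):=\av{\varphi(\cdot,u)}Q
\]
is a finite convex function of $u$.

From now on $\varphi_1$ and $\varphi$ are admissible, and
\[
X=L^{\varphi_1},\qquad Y=L^\varphi,\qquad X'=L^{\varphi_1^*},\qquad Y'=L^{\varphi^*}.
\]
Let $L$ be twice the largest of the norms of $M$ on these four spaces. The Rubio de Francia operator $\cR h=\sum_{j\geq0}L^{-j}M^j|h|$ has norm at most $2$ on each of them, and it satisfies $|h|\leq\cR h$ and $M(\cR h)\leq L\cR h$.

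Put $\eta=1/(2\cdot3^n)$. A family $\cS$ of cubes is {\it sparse} if there are pairwise disjoint measurable sets $G_Q\subset Q$, $Q\in\cS$, with $|G_Q|\geq\eta|Q|$. A convex function vanishing at zero is superadditive, so for such a family and any $s_Q\geq0$,
\begin{equation}\label{sand}
I_\varphi\Big(\sum_{Q\in\cS}s_Q\chi_{G_Q}\Big)\leq\sum_{Q\in\cS}|Q|\varphi_Q(s_Q)\leq I_\varphi\Big(\sum_{Q\in\cS}s_Q\chi_Q\Big).
\end{equation}

A {\it Calder\'on--Zygmund operator} is a bounded operator $T$ on $L^2(\R^n)$ which is given, off the support of the function, by a kernel $K$ with $|K(x,y)|\leq C|x-y|^{-n}$ and
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\leq\omega\Big(\frac{|x-x'|}{|x-y|}\Big)|x-y|^{-n}
\]
for $|x-x'|\leq|x-y|/2$. Here $\omega$ is a modulus of continuity with $\int_0^1\omega(t)\,dt/t<\infty$. Both $T$ and
\[
M_Tf=\sup_Q\norm{T(f\chi_{\R^n\setminus3Q})}_{L^\infty(Q)}\chi_Q
\]
are of weak type $(1,1)$ (see \cite[Lemma 3.2]{Ler16}). As in \cite{Hy21}, $T$ is {\it non-degenerate} if there is $c>0$ such that for all $y$ and $r>0$ some $x$ satisfies $|x-y|\geq r$ and $|K(x,y)|\geq cr^{-n}$. The Hilbert transform, each Riesz transform and the Beurling transform are of this kind.

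We fix a non-degenerate $T$, an integer $k\geq1$ and $b\in L^k_{\rm loc}$. For $f\in L^\infty_c$ let
\[
T_b^kf=\sum_{i=0}^k(-1)^i\binom kib^{k-i}T(b^if).
\]
This operator has the kernel $(b(x)-b(y))^kK(x,y)$, and it does not change when a constant is added to $b$. We write $\norm{T_b^k}$ for the supremum of $\norm{T_b^kf}_Y$ over $f\in L^\infty_c$ with $\norm f_X\leq1$. If it is finite, $T_b^k$ is extended to $X$ by density. Unless stated otherwise, the constants $C,c>0$ and those implicit in $\approx$ depend only on $n$, $k$, $T$ and $L$.

\section{Auxiliary results}

The {\it Young conjugate of $\varphi_1$ with respect to $\varphi$ on the cube $Q$} is
\[
\varphi\ominus_Q\varphi_1(u):=\max\big\{\varphi_Q(su)-\varphi_{1,Q}(s):0\leq s\leq1/\norm{\chi_Q}_X\big\}.
\]
We abbreviate it to $\Theta_Q(u)$. It is convex, non-negative and vanishes at zero. The restriction on $s$ says exactly that $|Q|\varphi_{1,Q}(s)\leq1$, and it corresponds to the truncation used on atoms in \cite{LT18}.

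For a family $a=(a_Q)$ of non-negative numbers, indexed by all cubes, we put
\[
\rho(a):=\int_{\R^n}\sup_{Q\ni x}\Theta_Q(a_Q)\,dx,\qquad[a]:=\inf\{\lambda>0:\rho(a/\lambda)\leq1\}.
\]
By convexity, $[a]<\infty$ if and only if $\rho(a/\lambda)<\infty$ for some $\lambda$. Clearly $|Q|\Theta_Q(a_Q)\leq\rho(a)$. Taking the largest allowed $s$ and using (\ref{nm}), we get
\begin{equation}\label{camp}
a_Q\norm{\chi_Q}_Y\leq2[a]\norm{\chi_Q}_X\quad\text{for each cube }Q.
\end{equation}

\begin{example}\label{powers}
Let $\varphi_1(x,u)=u^pv(x)$ and $\varphi(x,u)=u^qw(x)$, and put $\kappa_Q=w(Q)^{1/q}v(Q)^{-1/p}$. The substitution $t=s^pv(Q)$ gives
\[
|Q|\Theta_Q(u)=\max_{0\leq t\leq1}\big((\kappa_Qu)^qt^{q/p}-t\big).
\]
For $p\leq q$ this equals $\max\{(\kappa_Qu)^q-1,0\}$. For $q<p$ and $1/r=1/q-1/p$ it is at most $c_{p,q}(\kappa_Qu)^r$, with equality when $\kappa_Qu\leq1$.
\end{example}

We will compare $[a]$ with the number
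\[
N(a):=\sup\sum_{Q\in\cS}a_Q\av fQ\av gQ|Q|,
\]
where the supremum is over finite sparse families $\cS$ and non-negative $f,g$ with $\norm f_X,\norm g_{Y'}\leq1$. We also write $M_af=\sup_Qa_Q\av{|f|}Q\chi_Q$. The first lemma collects standard properties of sparse families. The selection in (ii) is that of C\'ordoba and Fefferman \cite{CF75}.

\begin{lemma}\label{sparse}
(i) If $\cS$ is sparse, $A\geq1$ and $Z$ is one of $X,X',Y,Y'$, then
\[
\Big\lVert\sum_{Q\in\cS}\av{|f|}Q\chi_{AQ}\Big\rVert_Z\leq CA^n\norm f_Z.
\]
(ii) Let $\theta=\max_Q\theta_Q\chi_Q$, where $\theta_Q\geq0$ and $Q$ runs over a finite family. There is a sparse subfamily $\cS$ such that $u=\sum_{Q\in\cS}\theta_Q\chi_{G_Q}$ satisfies $\theta\leq2Mu$ and $\int\theta\leq C\int u$.

\noindent(iii) $\norm{M_af}_Y\leq CN(a)\norm f_X$ and $\norm{M_ag}_{X'}\leq CN(a)\norm g_{Y'}$.
\end{lemma}

\begin{proof}
For (i), use (\ref{dual}) and
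\[
\sum_{Q\in\cS}\av{|f|}Q\int_{AQ}|g|\leq\frac{A^n}\eta\sum_{Q\in\cS}\int_{G_Q}Mf\,Mg\leq\frac{A^n}\eta\int Mf\,Mg.
\]

For (ii), go through the cubes in order of decreasing $\theta_Q$. Select $Q$ if the cubes selected before it cover at most half of it, and let $G_Q$ be the uncovered part. Whether $Q$ is selected or not, $u\geq\theta_Q$ on at least half of $Q$. Hence $\theta\leq2Mu$ and $\{\theta>t\}\subset\{M\chi_{\{u>t\}}\geq1/2\}$. The weak type of $M$ gives $|\{\theta>t\}|\leq C|\{u>t\}|$, and we integrate in $t$.

For (iii), apply (ii) to $\theta_Q=a_Q\av{|f|}Q$. By (\ref{dual}) we have $\norm u_Y\leq N(a)\norm f_X$, and so $\norm\theta_Y\leq LN(a)\norm f_X$. The second estimate is symmetric.
\end{proof}

The next lemma is the point at which the argument of \cite{LT18} enters.

\begin{lemma}\label{key}
For every family $a$ we have $N(a)\approx[a]$.
\end{lemma}

\begin{proof}
Both quantities are homogeneous. Suppose first that $\rho(a)\leq1$. Let $\cS$ be a finite sparse family, let $f,g\geq0$ and put $s_Q=\av fQ$. By Lemma \ref{sparse}(i) and (\ref{sand}), there is $c>0$ such that $\norm f_X\leq c$ implies $\sum_{Q\in\cS}|Q|\varphi_{1,Q}(s_Q)\leq1$. Each $s_Q$ is then allowed in the definition of $\Theta_Q$. Therefore
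\[
\sum_{Q\in\cS}|Q|\varphi_Q(a_Qs_Q)\leq\sum_{Q\in\cS}|Q|\varphi_{1,Q}(s_Q)+\frac1\eta\sum_{Q\in\cS}|G_Q|\Theta_Q(a_Q)\leq1+\frac1\eta.
\]
By (\ref{sand}) and (\ref{nm}), the function $u=\sum_{Q\in\cS}a_Qs_Q\chi_{G_Q}$ has $\norm u_Y\leq1+1/\eta$. Thus
\[
\sum_{Q\in\cS}a_Qs_Q\av gQ|Q|\leq\frac1\eta\int u\,Mg\leq C\norm g_{Y'},
\]
which shows that $N(a)\leq C$.

Conversely, suppose that $\delta:=2N(a)/\eta\leq1$. We claim that for each finite sparse family $\cS$ and all $s_Q\geq0$,
\begin{equation}\label{boot}
\sum_{Q\in\cS}|Q|\varphi_{1,Q}(s_Q)\leq2\quad\Rightarrow\quad\sum_{Q\in\cS}|Q|\varphi_Q(a_Qs_Q)\leq\delta.
\end{equation}
Indeed, $f=\sum_{Q\in\cS}s_Q\chi_{G_Q}$ satisfies $\norm f_X\leq2$ and $\av fQ\geq\eta s_Q$. By (\ref{dual}) we get $\norm{\sum_{Q\in\cS}a_Qs_Q\chi_Q}_Y\leq\delta$, and the claim follows from (\ref{nm}) and (\ref{sand}).

Now let $\{Q_1,\dots,Q_J\}$ be sparse and let $s_i$ be a maximizer in the definition of $\Theta_{Q_i}(a_{Q_i})$. Put
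\[
\alpha_i=|Q_i|\varphi_{1,Q_i}(s_i),\qquad\beta_i=|Q_i|\varphi_{Q_i}(a_{Q_i}s_i).
\]
Then $\alpha_i\leq1$ and $\beta_i=\alpha_i+|Q_i|\Theta_{Q_i}(a_{Q_i})\geq\alpha_i$. We show by induction that $\sum_{i\leq j}\beta_i\leq\delta$. The empty sum causes no problem. If the inequality holds for some $j<J$, then
\[
\sum_{i\leq j+1}\alpha_i\leq\sum_{i\leq j}\beta_i+1\leq2,
\]
and (\ref{boot}) yields it for $j+1$. In particular, $\sum_i|Q_i|\Theta_{Q_i}(a_{Q_i})\leq\delta$. Lemma \ref{sparse}(ii) now gives $\rho(a)\leq C\delta$. Hence $\rho(a)\leq1$ as soon as $N(a)$ is small enough.
\end{proof}

In the rest of the paper $a$ denotes the family
\[
a_Q:=(\osc_Qb)^k.
\]
The following lemma is a variant of the median method of \cite{LOR19,Hy21}. In those papers the method requires a real symbol. Here we allow complex symbols and every $k$ (see \cite{WZ24} for another complex version of the method).

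\begin{lemma}\label{lower}
There are $A>1$ and $c>0$ such that for each cube $Q$ one can find measurable sets $F_Q\subset Q$ and $E_Q\subset AQ$ with
\[
\Big|\int_{E_Q}T_b^k\chi_{F_Q}\Big|\geq c\,a_Q|Q|.
\]
\end{lemma}

\begin{proof}
We may assume that $d:=\osc_Qb>0$. Let $y_0$ be the center of $Q$ and let $r=D\ell(Q)$, with $D$ large. Choose $x_0$ with $|x_0-y_0|\geq r$ and $|K(x_0,y_0)|\geq cr^{-n}$. The size estimate for $K$ gives $|x_0-y_0|\leq Cr$. Let $\widetilde Q$ be the translate of $Q$ centered at $x_0$. For $x\in\widetilde Q$ and $y\in Q$ we have
\[
|K(x,y)-K(x_0,y_0)|\leq C\omega(C/D)r^{-n}\leq\tfrac12|K(x_0,y_0)|,
\]
once $D$ is fixed large enough. Then $\widetilde Q\subset AQ$ for a constant $A$, and the two cubes are at a positive distance. On $\widetilde Q\times Q$ we have $|K|\geq c/|Q|$, and the argument of $K$ is within $\pi/6$ of a fixed value.

Let $\delta=1/(100k)$. We claim that there are $z\in\mathbb C$, a subset $U$ of one of the cubes $Q,\widetilde Q$ and a subset $V$ of the other such that
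\[
|U|\geq c|Q|,\quad|b-z|\leq\delta d\text{ on }U,\quad|b-z|\geq d/4\text{ on }V,\quad\int_V|b-z|\geq d|Q|/4.
\]
Suppose that $|b-b_Q|\leq4d$ on at least half of $\widetilde Q$. Covering the disc of radius $4d$ about $b_Q$ by $C\delta^{-2}$ discs of radius $\delta d$, we find $z$ and $U\subset\widetilde Q$. Since $\av{|b-z|}Q\geq d/2$, we may take $V=Q\cap\{|b-z|\geq d/4\}$. In the opposite case take $V=\widetilde Q\cap\{|b-b_Q|>4d\}$. By Chebyshev's inequality, $|b-b_Q|\leq2d$ on at least half of $Q$. A covering as above gives $U\subset Q$ and $z$ with $|z-b_Q|\leq2d$. Then $|b-z|\geq2d$ on $V$, and the claim is proved.

Dividing the plane into narrow sectors, we find $V'\subset V$ on which $\arg(b-z)$ is within $\delta$ of a fixed value, and such that $\int_{V'}|b-z|\geq cd|Q|$. For $\xi\in V'$ and $\xi'\in U$ we have $b(\xi)-b(\xi')=(b(\xi)-z)(1+\theta)$ with $|\theta|\leq4\delta$. So the argument of $(b(\xi)-b(\xi'))^k$ is within $8k\delta<\pi/6$ of a fixed value, and
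\[
\int_{V'}\int_U|b(\xi)-b(\xi')|^k\,d\xi'\,d\xi\geq2^{-k}(d/4)^{k-1}|U|\int_{V'}|b-z|\geq cd^k|Q|^2.
\]
Let $E_Q$ be the one of $U,V'$ which lies in $\widetilde Q$, and let $F_Q$ be the other. On $E_Q\times F_Q$ the argument of the kernel of $T_b^k$ is within $\pi/3$ of a fixed value. The modulus of its integral is thus at least half of the integral of its modulus.
\end{proof}

For a sparse family $\cS$ we define
\[
B_\cS f:=\sum_{Q\in\cS}\Big(|b-b_Q|^k\av{|f|}Q+\av{|b-b_Q|^k|f|}Q\Big)\chi_Q.
\]
The next lemma is the local form of the sparse domination from \cite{LOR17,IR20}. We include the proof because the location of the cubes will matter.

\begin{lemma}\label{dom}
For each cube $P$ and $f\in L^\infty_c$ there is a sparse family $\cS$ of cubes $Q\subset3P$, with $G_Q\subset P$, such that $|T_b^k(f\chi_{3P})|\leq CB_\cS f$ a.e. on $P$.
\end{lemma}

\begin{proof}
Put $f_i=(b-b_{3P})^if\chi_{3P}$ for $0\leq i\leq k$. For a large constant $C_1$, the set
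\[
E=\bigcup_i\big\{x\in P:\max\{|Tf_i(x)|,M_Tf_i(x)\}>C_1\av{|f_i|}{3P}\big\}
\]
has measure at most $2^{-n-2}|P|$. Let $P_j$ be the maximal dyadic subcubes of $P$ with $|P_j\cap E|>2^{-n-1}|P_j|$. They cover almost all of $E$, none of them is contained in $E$, and $\sum|P_j|\leq|P|/2$. Hence $|Tf_i|\leq C_1\av{|f_i|}{3P}$ a.e. on $P\setminus\bigcup P_j$, and the same bound holds for $|T(f_i\chi_{\R^n\setminus3P_j})|$ on $P_j$. We expand $T_b^k=T^k_{b-b_{3P}}$ and use $\alpha^{k-i}\beta^i\leq\alpha^k+\beta^k$. This gives, a.e. on $P$,
\[
|T_b^k(f\chi_{3P})|\leq CB_{\{3P\}}f+\sum_j|T_b^k(f\chi_{3P_j})|\chi_{P_j}.
\]
Now iterate. Almost every point lies in only finitely many generations of cubes. The family $\cS$ consists of the triples of all the cubes obtained, with $G_{3P}=P\setminus\bigcup P_j$ and similarly in later generations.
\end{proof}

We say that $w\geq0$ {\it controls $f$ on $Q$} if $Mw\leq Lw$ a.e. and, for every cube $P\subset Q$, we have $w\geq a_P\av{|f|}P$ a.e. on $P$. For example, $\cR(M_af)$ controls $f$ on every cube.

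\begin{lemma}\label{control}
If $w$ controls $f$ on $Q$, then $\int_Q|b-b_Q|^k|f|\leq C\int_Qw$. Consequently, if $w$ controls $f$ and $w'$ controls $g$ on each cube of a sparse family $\cS$, then
\begin{equation}\label{form}
\int(B_\cS f)|g|\leq C\int_{\bigcup_{Q\in\cS}G_Q}(w\,Mg+w'Mf).
\end{equation}
\end{lemma}

\begin{proof}
We use the stopping argument of \cite[Lemma 5.1]{LOR17}. The maximal dyadic subcubes $P$ of $Q$ with $\av{|b-b_Q|}P>2\osc_Qb$ have total measure at most $|Q|/2$ and satisfy $|b_P-b_Q|\leq2^{n+1}\osc_Qb$. Outside them, $|b-b_Q|\leq2\osc_Qb$ a.e. Iterating, we get families $\mathcal F_0=\{Q\},\mathcal F_1,\dots$, each consisting of disjoint cubes, whose unions $U_j$ have $|U_j|\leq2^{-j}|Q|$, and such that
\[
|b-b_Q|\leq2^{n+1}\sum_{j\geq0}\sum_{P\in\mathcal F_j}(\osc_Pb)\chi_P\quad\text{a.e. on }Q.
\]
Since $(\sum_jx_j)^k\leq C\sum_j(j+1)^{2k}x_j^k$ for $x_j\geq0$, it follows that
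\[
\int_Q|b-b_Q|^k|f|\leq C\sum_j(j+1)^{2k}\sum_{P\in\mathcal F_j}a_P\av{|f|}P|P|\leq C\sum_j(j+1)^{2k}\int_{U_j}w.
\]
The reverse H\"older inequality for $A_1$ weights gives $\int_{U_j}w\leq C2^{-\gamma j}\int_Qw$ with $\gamma=\gamma(n,L)>0$. This proves the first assertion.

By that assertion, the left side of (\ref{form}) is at most
\[
C\sum_{Q\in\cS}|G_Q|\big(\av wQ\av{|g|}Q+\av{w'}Q\av{|f|}Q\big).
\]
It remains to note that $\av wQ\leq Lw$ and $\av{w'}Q\leq Lw'$ a.e. on $Q$.
\end{proof}

\section{Bounded commutators}

\begin{theorem}\label{main}
Let $\varphi_1,\varphi$ be admissible Musielak--Orlicz functions, let $T$ be a non-degenerate Calder\'on--Zygmund operator, $k\geq1$ and $b\in L^k_{\rm loc}(\R^n)$. Then $T_b^k:L^{\varphi_1}\to L^\varphi$ is bounded if and only if
\begin{equation}\label{cond}
\int_{\R^n}\sup_{Q\ni x}\,\varphi\ominus_Q\varphi_1\Big(\frac{(\osc_Qb)^k}\lambda\Big)dx<\infty
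\end{equation}
for some $\lambda>0$. Moreover, $\norm{T_b^k}\approx[a]$, that is, (\ref{intro}) holds.
\end{theorem}

\begin{proof}
By Lemma \ref{key} it is enough to show that $\norm{T_b^k}\approx N(a)$.

Assume that $N(a)<\infty$. Take $f,g\in L^\infty_c$ with $\norm f_X,\norm g_{Y'}\leq1$, and a cube $P$ containing their supports. By Lemma \ref{sparse}(iii), the functions $w=\cR(M_af)$ and $w'=\cR(M_ag)$ satisfy $\norm w_Y+\norm{w'}_{X'}\leq CN(a)$. Lemmas \ref{dom} and \ref{control} give
\[
\int|T_b^kf||g|\leq C\int(w\,Mg+w'Mf)\leq CN(a).
\]
Hence $\norm{T_b^k}\leq CN(a)$ by (\ref{dual}).

Assume now that $T_b^k$ is bounded. Let $\cS$ be a finite sparse family and let $f,g\geq0$ satisfy $\norm f_X,\norm g_{Y'}\leq1$. Take $E_Q,F_Q$ from Lemma \ref{lower}, and unimodular numbers $\zeta_Q$ with $\zeta_Q\int_{E_Q}T_b^k\chi_{F_Q}\geq0$. As in \cite{Hy21}, take independent random signs $\varepsilon_Q$ and put
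\begin{equation}\label{uv}
u_\varepsilon=\sum_{Q\in\cS}\varepsilon_Q\av fQ\chi_{F_Q},\qquad v_\varepsilon=\sum_{Q\in\cS}\varepsilon_Q\zeta_Q\av gQ\chi_{E_Q}.
\end{equation}
By Lemma \ref{sparse}(i), $\norm{u_\varepsilon}_X\leq C$ and $\norm{v_\varepsilon}_{Y'}\leq C$ for every choice of signs. Only the diagonal terms survive in the expectation, so
\begin{equation}\label{rand}
c\sum_{Q\in\cS}a_Q\av fQ\av gQ|Q|\leq\mathbb E\int(T_b^ku_\varepsilon)v_\varepsilon.
\end{equation}
The right side is at most $C\norm{T_b^k}$, and therefore $N(a)\leq C\norm{T_b^k}$.
\end{proof}

For two Orlicz spaces there is nothing to average, and the function in (\ref{cond}) is
\[
\varphi\ominus_Q\varphi_1(u)=\max\{\varphi(su)-\varphi_1(s):0\leq s\leq\varphi_1^{-1}(1/|Q|)\}.
\]
It depends only on the size of $Q$, and it increases to the conjugate $\varphi\ominus\varphi_1$ of \cite{LT17} as $|Q|\to0$.

Next we consider weighted Lebesgue spaces. For $k=1$ we recover the characterizations quoted in the introduction. For $k\geq2$ and $q<p$, sufficient conditions were given in \cite{LLO24}.

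\begin{corollary}\label{weights}
Let $1<p,q<\infty$, $v\in A_p$ and $w\in A_q$. For $p\leq q$, the operator $T_b^k:L^p(v)\to L^q(w)$ is bounded if and only if
\[
\sup_Qw(Q)^{1/q}v(Q)^{-1/p}(\osc_Qb)^k<\infty.
\]
For $q<p$ and $1/r=1/q-1/p$, it is bounded if and only if
\[
\sup_Q\av wQ^{1/q}\av vQ^{-1/p}(\osc_Qb)^k\chi_Q\in L^r.
\]
\end{corollary}

\begin{proof}
This follows from Theorem \ref{main} and Example \ref{powers}. For necessity, note that $\kappa_Qa_Q/\lambda\leq1$ whenever $\lambda\geq2[a]$, by (\ref{camp}).
\end{proof}

The Nakano space $L^{p(\cdot)}$ corresponds to the function $u^{p(x)}$. We call $p$ {\it log-H\"older} if $1<\inf p\leq\sup p<\infty$ and, for some $p_\infty$,
\[
|p(x)-p(y)|\leq\frac C{\log(e+1/|x-y|)},\qquad|p(x)-p_\infty|\leq\frac C{\log(e+|x|)}.
\]
The function $u^{p(x)}$ is then admissible \cite[Chapter 4]{DHHR11}. Put
\[
b^\#(x)=\sup\{\osc_Qb:x\in Q,\ \ell(Q)<(e+|x|)^2\}.
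\]

\begin{corollary}\label{nakano}
Let $p,q$ be log-H\"older. Let $E=\{x:q(x)<p(x)\}$ and $1/r=1/q-1/p$ on $E$. Then $T_b^k:L^{p(\cdot)}\to L^{q(\cdot)}$ is bounded if and only if
\[
\sup_Q\frac{\norm{\chi_Q}_{q(\cdot)}}{\norm{\chi_Q}_{p(\cdot)}}(\osc_Qb)^k<\infty\quad\text{and}\quad\int_E\Big(\frac{b^\#(x)^k}\lambda\Big)^{r(x)}dx<\infty\ \text{ for some }\lambda>0.
\]
\end{corollary}

\begin{proof}
In this proof constants may depend on $p$ and $q$. Write $t=e+|x|$. We first show that there are $C_0\geq1$ and $0\leq h\in L^1$ such that for $\sigma\in\{p,q\}$, $x\in Q$ and $0\leq s\leq1/\norm{\chi_Q}_{\sigma(\cdot)}$,
\begin{equation}\label{freeze}
C_0^{-1}s^{\sigma(x)}-h(x)\leq\av{s^{\sigma(\cdot)}}Q\leq C_0s^{\sigma(x)}+h(x).
\end{equation}
If $s\geq1$, then $s\leq1/|Q|$, and the local condition gives $s^{\sigma(y)}\approx s^{\sigma(x)}$ on $Q$. Let $s\leq1$. If $s\leq t^{-n-1}$, or if $t$ is below a fixed large constant, then both $s^{\sigma(x)}$ and the average are at most $Ct^{-n-1}$.

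In the remaining case put $\gamma=1/(2\sup\sigma)$ and $D=\{y:|y|<t^\gamma\}$. The decay condition gives $s^{\sigma(y)}\approx s^{\sigma(x)}$ for $y\notin D$, so we may suppose that $Q$ meets $D$. Then $\ell(Q)\geq ct$ and $|D|/|Q|\leq Ct^{(\gamma-1)n}\leq1/2$. It follows that $cs^{\sigma(x)}\leq\av{s^{\sigma(\cdot)}}Q\leq1/|Q|$, whence $s\leq Ct^{-2\gamma n}$. The contribution of $D$ to the average is thus at most $s|D|/|Q|\leq Ct^{-n-\gamma n}$. This proves (\ref{freeze}).

By \cite[Corollary 4.5.9]{DHHR11}, $\norm{\chi_Q}_{\sigma(\cdot)}$ is comparable to $|Q|^{1/\sigma(x)}$ if $x\in Q$ and $|Q|\leq1$, and to $|Q|^{1/\sigma_\infty}$ if $|Q|\geq1$. Enlarging $C_0$, we obtain
\begin{equation}\label{char}
C_0^{-1}|Q|^{1/\sigma(x)}\leq\norm{\chi_Q}_{\sigma(\cdot)}\leq C_0|Q|^{1/\sigma(x)}\quad\text{if }x\in Q,\ \ell(Q)<t^2.
\end{equation}

The first condition of the corollary is necessary by (\ref{camp}), so we assume it. After multiplying $b$ by a small constant, we have $a_Q\norm{\chi_Q}_{q(\cdot)}\leq\norm{\chi_Q}_{p(\cdot)}$ for all cubes, and $a_Q\leq|Q|^{1/p(x)-1/q(x)}$ for the cubes in (\ref{char}).

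Let $x\in Q$ and $\varepsilon=C_0^{-2-\sup q}$. If $\ell(Q)\geq t^2$, then $\Theta_Q(a_Q)\leq1/|Q|\leq t^{-2n}$. If $\ell(Q)<t^2$ and $s\leq1/\norm{\chi_Q}_{p(\cdot)}$, then (\ref{freeze}) gives
\[
\varphi_Q(\varepsilon sa_Q)-\varphi_{1,Q}(s)\leq\varepsilon C_0(sa_Q)^{q(x)}-C_0^{-1}s^{p(x)}+2h(x).
\]
For $x\notin E$ we have $(sa_Q)^{q(x)}\leq C_0^{\sup q}s^{p(x)}$ by (\ref{char}). For $x\in E$ we have $(sa_Q)^{q(x)}\leq s^{p(x)}+a_Q^{r(x)}$. Altogether,
\[
\sup_{Q\ni x}\Theta_Q(\varepsilon a_Q)\leq\chi_E(x)b^\#(x)^{kr(x)}+2h(x)+t^{-2n}.
\]
If the second condition holds, a further rescaling of $b$ makes the right side integrable. So $T_b^k$ is bounded.

Conversely, let $x\in E\cap Q$ and $\ell(Q)<t^2$. Take $\lambda\geq C_0^{\sup p}$ and put $u=a_Q/\lambda$ and $s=u^{r(x)/p(x)}$. Then $s^{p(x)}=(su)^{q(x)}=u^{r(x)}\leq\lambda^{-r(x)}/|Q|$. By (\ref{char}), inequality (\ref{freeze}) applies to $s$ with $\sigma=p$ and to $su$ with $\sigma=q$. Hence
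\[
\Theta_Q(2C_0^2u)\geq2C_0^2\varphi_Q(su)-\varphi_{1,Q}(s)\geq u^{r(x)}-(2C_0^2+1)h(x).
\]
Taking the supremum over $Q$ and integrating over $E$, we deduce the second condition from (\ref{cond}).
\end{proof}

\section{Compact commutators}

We denote by $\norm{T_b^k}_e$ the distance from $T_b^k$ to the compact operators from $X$ to $Y$. Let $B_m=(-m,m)^n$, and let $\cC_m$ be the family of cubes $Q\subset B_m$ with $\ell(Q)\geq1/m$. Define $a^m_Q=0$ for $Q\in\cC_m$, and $a^m_Q=a_Q$ otherwise. Below $C_m$ stands for a constant which may also depend on $m$, $b$ and the spaces. By (\ref{dual}), for $Q\in\cC_m$ we have
\begin{equation}\label{central}
a_Q\leq C_m,\qquad\av{|f|}Q\leq C_m\norm f_X,\qquad\av{|g|}Q\leq C_m\norm g_{Y'}.
\end{equation}

\begin{lemma}\label{tail}
Let $\lambda_0=\inf\{\lambda>0:\rho(a/\lambda)<\infty\}$. Then $\lambda_0\leq\lim_m[a^m]\leq2\lambda_0$.
\end{lemma}

\begin{proof}
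Let $\lambda>[a^m]$. For $Q\in\cC_m$, both $a_Q$ and $1/\norm{\chi_Q}_X$ are bounded, by (\ref{central}). Hence
\[
\Theta_Q(a_Q/\lambda)\leq m^n\int_{B_m}\varphi(x,C_m/\lambda)\,dx<\infty.
\]
These cubes therefore add a finite amount to $\rho(a^m/\lambda)$, and so $\lambda_0\leq\lambda$.

Now let $\lambda>2\lambda_0$, so that $H=\sup_Q\Theta_Q(2a_Q/\lambda)\chi_Q$ is integrable. By dominated convergence, $\rho(a^m/\lambda)\to0$ will follow if we show that, for a.e. $x$, the numbers $\Theta_Q(a_Q/\lambda)$ with $Q\ni x$ tend to zero as $\ell(Q)\to\infty$ and as $\ell(Q)\to0$. The first case is clear, since $\Theta_Q(a_Q/\lambda)\leq\rho(a/\lambda)/|Q|$.

For the second, let $x$ be a Lebesgue point of $b$, of $\varphi(\cdot,1)$ and of all $\varphi_1(\cdot,j)$, $j\in\mathbb N$, with $H(x)<\infty$. Let $s_Q$ be a maximizer for $\Theta_Q(a_Q/\lambda)$. Then $\varphi_Q(s_Qa_Q/\lambda)\geq\varphi_{1,Q}(s_Q)$, and by convexity
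\[
H(x)\geq2\varphi_Q(s_Qa_Q/\lambda)-\varphi_{1,Q}(s_Q)\geq\varphi_{1,Q}(s_Q).
\]
Choose $j$ with $\varphi_1(x,j)>H(x)$. For small $Q\ni x$ we have $\varphi_{1,Q}(j)>H(x)$, and hence $s_Q\leq j$. Since $a_Q\to0$, eventually $\Theta_Q(a_Q/\lambda)\leq(ja_Q/\lambda)\varphi_Q(1)$, and this tends to zero.
\end{proof}

\begin{theorem}\label{compact}
Under the assumptions of Theorem \ref{main}, if $T_b^k:L^{\varphi_1}\to L^\varphi$ is bounded, then
\[
\norm{T_b^k}_e\approx\inf\{\lambda>0:\rho(a/\lambda)<\infty\}.
\]
In particular, $T_b^k$ is compact if and only if (\ref{cond}) holds for every $\lambda>0$.
\end{theorem}

\begin{proof}
By Lemmas \ref{key} and \ref{tail}, we have to show that $\norm{T_b^k}_e\approx\lim_mN(a^m)$.

We begin with the upper estimate. Fix $m$ and let $B=B_R$, with $R$ large. Divide $B$ into congruent cubes with side less than $1/(3m)$. For each $j\geq0$, divide $3^{j+1}B\setminus3^jB$ into $3^n-1$ translates of $3^jB$. This gives a partition of $\R^n$ into cubes $P$. Define
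\[
Sf(x)=\sum_{P\subset B}\chi_P(x)\int_{3B\setminus3P}(b(x)-b(y))^kK(x,y)f(y)\,dy.
\]

The operator $S$ is compact. Indeed, put $\beta=(1+|b-b_{3B}|^k)\chi_{3B}$. Since $N(a)<\infty$, Lemma \ref{sparse}(iii) and the first part of Lemma \ref{control} show that $\beta$ defines bounded functionals on $X$ and on $Y'$. Thus $\beta\in X'\cap Y$. The kernel of $S$ is bounded by a multiple of $\beta(x)\beta(y)$. If $f_j\to0$ weakly in $X$, then $Sf_j\to0$ a.e. and $|Sf_j|$ is bounded by a fixed multiple of $\beta$. Hence $Sf_j\to0$ in $Y$. As $X$ is reflexive, $S$ is compact.

Let $f,g\in L^\infty_c$ with $\norm f_X,\norm g_{Y'}\leq1$. On each cube $P$ of the partition,
\[
T_b^kf-Sf=T_b^k(f\chi_{3P})+T_b^k(f\chi_{W_P}),
\]
where $W_P=\R^n\setminus3B$ if $P\subset B$, and $W_P=\R^n\setminus3P$ otherwise. For $x\in P$ and $y\in W_P$ we have $|x-y|\geq c(R+|x|+|y|)$. So $|K(x,y)|\leq C/|Q|$, where $Q$ is the smallest cube of $\cS_3=\{3^jB:j\geq1\}$ containing $x$ and $y$. The family $\cS_3$ is sparse, with the sets $3^jB\setminus3^{j-1}B$, and the last term above is at most $CB_{\cS_3}f$. Applying Lemma \ref{dom} on each $P$, we arrive at
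\[
|T_b^kf-Sf|\leq C(B_{\cS_1}f+B_{\cS_2}f+B_{\cS_3}f).
\]
Here $\cS_1$ comes from the cubes $P\subset B$ and consists of cubes with side less than $1/m$. The family $\cS_2$ comes from the other cubes $P$. For $\cS_2$ and $\cS_3$ all the sets $G_Q$ lie outside $B$.

The functions $w=\cR(M_{a^m}f)$ and $w'=\cR(M_{a^m}g)$ control $f$ and $g$ on the cubes of $\cS_1$. Put $w_0=\cR\chi_{B_m}\in Y\cap X'$. By (\ref{central}), the functions $w+C_mw_0$ and $w'+C_mw_0$ control $f$ and $g$ on all cubes. From (\ref{form}) and Lemma \ref{sparse}(iii) we get
\[
\norm{T_b^k-S}\leq CN(a^m)+C_m\big(\norm{w_0\chi_{\R^n\setminus B}}_Y+\norm{w_0\chi_{\R^n\setminus B}}_{X'}\big).
\]
Letting $R\to\infty$, we conclude that $\norm{T_b^k}_e\leq CN(a^m)$.

For the lower estimate let $\tau>\norm{T_b^k}_e$. The image of the unit ball of $X$ is covered by finitely many balls of radius $\tau$, with centers $h_1,\dots,h_J\in L^\infty_c$. Let $\cS$ be a finite sparse family disjoint from $\cC_m$, and let $f,g,u_\varepsilon,v_\varepsilon$ be as in (\ref{uv}). By (\ref{rand}),
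\begin{equation}\label{net}
\sum_{Q\in\cS}a_Q\av fQ\av gQ|Q|\leq C\tau+C\sum_{j\leq J}\mathbb E\Big|\int h_jv_\varepsilon\Big|.
\end{equation}
Fix $h=h_j$ and put $x_Q=\av gQ\int_{AQ}|h|$. Lemma \ref{sparse}(i) gives $\sum_{Q\in\cS}x_Q\leq C\norm h_Y$, while (\ref{dual}) gives $x_Q\leq C\norm{\av{|h|}{AQ}\chi_Q}_Y$. Therefore
\[
\mathbb E\Big|\int hv_\varepsilon\Big|^2\leq\sum_{Q\in\cS}x_Q^2\leq C\norm h_Y\sup_{Q\notin\cC_m}\norm{\av{|h|}{AQ}\chi_Q}_Y.
\]
For any choice of cubes $Q_m\notin\cC_m$, the functions $\av{|h|}{AQ_m}\chi_{Q_m}$ tend to zero in measure on bounded sets, and they are dominated by $Mh\in Y$. So the last supremum tends to zero as $m\to\infty$. Now (\ref{net}) yields $\lim_mN(a^m)\leq C\tau$.
\end{proof}

Example \ref{powers} and Corollary \ref{weights} give the following consequence, which extends \cite{HLTY23} to two weights and every order.

\begin{corollary}
Let $1<q<p<\infty$, $v\in A_p$ and $w\in A_q$. If $T_b^k:L^p(v)\to L^q(w)$ is bounded, then it is compact.
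\end{corollary}

For Lebesgue spaces with $q\leq p$, the symbols are determined by the pointwise multipliers: they form BMO when the multipliers form $L^\infty$, and they are multipliers up to constants otherwise. Our last example shows that this is no longer so for Orlicz spaces. In particular, the dependence on $Q$ in $\varphi\ominus_Q\varphi_1$ cannot be removed.

\begin{example}
Let $n=k=1$ and let $T$ be the Hilbert transform. Put $u_0=\exp\exp(3\pi/2)$, $\varphi(u)=u^2$ and
\[
\varphi_1(u)=\begin{cases}u^2&\text{if }u\leq u_0,\\u^{3+\sin\log\log u}&\text{if }u>u_0.\end{cases}
\]
Differentiation shows that $\varphi_1$ is convex and that $|u\varphi_1'(u)/\varphi_1(u)-3|\leq\sqrt2$, so $\varphi_1$ is admissible. We have $\varphi\leq\varphi_1$, with equality at arbitrarily large points. Hence $\varphi\ominus\varphi_1$ vanishes on $[0,1]$ and is infinite on $(1,\infty)$. By \cite{LT17}, the pointwise multipliers from $L^{\varphi_1}$ to $L^2$ form $L^\infty$, just as for the pair $(L^2,L^2)$.

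Let $\beta_\ell(x)=\ell/(x-i\ell)$. The commutator $[\beta_\ell,T]$ has rank one, with kernel $-\beta_\ell(x)\beta_\ell(y)/(\pi\ell)$. Since $|\beta_\ell|\leq CM\chi_{(0,\ell)}$, its norm from $L^{\varphi_1}$ to $L^2$ is at most
\[
C\ell^{-1}\norm{\chi_{(0,\ell)}}_2\norm{\chi_{(0,\ell)}}_{\varphi_1^*}\leq C\ell^{1/2}\varphi_1^{-1}(1/\ell).
\]
Take $v_j=\exp\exp(\pi/2+2\pi j)$ and $\ell_j=v_j^{-4}$. Then $\varphi_1(v_j)=1/\ell_j$, and the bound equals $C/v_j$. The series $b=\sum_{j\geq1}j\beta_{\ell_j}$ therefore converges in $L^2$, and $[b,T]:L^{\varphi_1}\to L^2$ is compact.

On the other hand, each function $\operatorname{Im}\beta_\ell(x)=\ell^2/(x^2+\ell^2)$ decreases on $(0,\infty)$. It follows that $\operatorname{Im}(b(x)-b(y))\geq3j/10$ for $0<x<\ell_j/2$ and $\ell_j<y<2\ell_j$. Thus $b\notin{\rm BMO}$.

Finally, let $P_\pm$ be the Riesz projections. The function $b$ belongs to the Hardy space of the lower half-plane, so $[b,P_+]$ is the Hankel operator $P_-bP_+$. This operator is compact from the Hardy space built on $L^{\varphi_1}$ to $L^2$. It has no symbol in the multiplier space $L^\infty$, for otherwise it would be bounded on $L^2$ and $b$ would be in BMO. Hence the Nehari theorem fails for this pair of spaces.
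\end{example}

\end{document}
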